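\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\anchor}{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\anchor}\nolimits}
\newcommand{\thorn}{\textnormal{\th}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dens}{dens}

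\begin{document}

\title{The Urysohn Sphere is Rosy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ealy and Goldbring proved that the Urysohn sphere is rosy with respect to finitary imaginaries. We remove the restriction: the Urysohn sphere weakly eliminates all imaginaries and hyperimaginaries, and it is superrosy. The same holds for the Gurarij space. We also find the strongest countable independence relation on the Urysohn sphere, and deduce that this structure has no strict independence relation with finite character. Finally, we show that the Keisler randomization of a rosy theory need not be rosy.
\end{abstract}
\maketitle

\section{Introduction}

A theory is rosy when its imaginaries carry a strict independence relation, in which case thorn-independence is the weakest one; see \cite{Adler}. Ealy and Goldbring \cite{EG} carried this notion over to continuous logic, where finite character gives way to countable character. Their main example is the Urysohn sphere. Its theory is not simple, and they showed that it is superrosy \emph{with respect to finitary imaginaries}, that is, canonical parameters of predicates definable over finite sets. A definable predicate may, however, depend on countably many parameters, and so their theorem does not decide whether the Urysohn sphere is rosy. We are not aware of later work that does.

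The restriction leaves out a great deal. Ben Yaacov showed that every hyperimaginary is interdefinable with a set of continuous imaginaries (see \cite{CH}), so full rosiness is a statement about all type-definable equivalence relations. The restriction is also built into the proof in \cite{EG}, which uses a descending chain condition on finite sets and a theorem of Melleray \cite{Melleray} on the stabilizers of two finite sets. On the classical side, Conant \cite{Conant} characterized weak elimination of imaginaries for generalized Urysohn spaces. Casanovas and Wagner \cite{CW} constructed a theory, later identified with that of the rational Urysohn sphere, which does not eliminate hyperimaginaries.

In this paper we prove that the Urysohn sphere is rosy, and indeed superrosy, with no restriction on the imaginaries. We do so by classifying its hyperimaginaries: up to interdefinability, each is a closed set of points taken modulo a compact group of isometries. The proof borrows an idea of Uspenskij \cite{Usp}, who established the minimality of the isometry group of the Urysohn sphere by attaching an idempotent to a closed subsemigroup of its Roelcke compactification, and a closed set of points to that idempotent. We apply this construction to the stabilizer of a hyperimaginary and show that the resulting set is a weak code. Little more than free amalgamation is needed, and the argument also applies to the Gurarij Banach space, which turns out to be superrosy as well.

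Ealy and Goldbring also proposed variants of thorn-independence designed to recover finite character. We show that on the Urysohn sphere this cannot be done by any strict independence relation at all. This follows from an explicit description of the strongest countable independence relation, which lies at the opposite end from thorn-independence.

The paper is arranged as follows. Section 2 fixes our conventions. Section 3 proves weak elimination of hyperimaginaries for theories with free metric amalgamation, and gives a criterion for rosiness. Sections 4 and 5 treat the Urysohn sphere and the Gurarij space. Section 6 studies the other independence relations on the Urysohn sphere. In Section 7, we give a rosy theory whose Keisler randomization is real rosy but not rosy, even with respect to finitary imaginaries. This answers a question from \cite{EG} and \cite{AGK}, and it shows that passing from real elements to imaginaries is not a formality.

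We use \cite{BBHU} for the basics of continuous logic, and \cite{Adler} and \cite{EG} for independence relations.

\section{Preliminaries}

Let $T$ be a complete continuous theory in a countable signature, with monster model $\m$. Parameter sets and tuples are always small, and we take the saturation cardinal to be a large strong limit cardinal. In Sections 3--6, either $\m$ is one-sorted with metric bounded by $\Delta:=1$, or $\m$ is a Banach space, presented with a sort for each ball of integer radius, and $\Delta:=\infty$. In both cases $(\m,d)$ is a complete metric space, whose points are called \emph{real}. Put $s\oplus t:=\min(s+t,\Delta)$. For $C\subseteq\m$, set
$$d_C(x,y):=\inf_{c\in C}\ d(x,c)\oplus d(c,y),$$
with $d_\emptyset:=\Delta$. We say that $A$ and $B$ are \textbf{free over $C$} if $d(a,b)=d_C(a,b)$ for all $a\in A$ and $b\in B$. For metric spaces, this is the stationary independence relation of Tent and Ziegler \cite{TZ}. The density character of $A$ is denoted $\dens(A)$.

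As in \cite{EG}, $\m^{\eq}$ has a sort for each definable predicate $\varphi(x,y)$ with $x$ finite and $y$ countable. Its elements are the canonical parameters $\pi(a)$ of the instances $\varphi(x,a)$, with the metric $\sup_x|\varphi(x,a)-\varphi(x,a')|$. They are \emph{finitary} if $y$ is finite. As $\varphi$ is a uniform limit of formulae, $\pi(a')$ is close to $\pi(a)$ whenever $a'$ is sufficiently close to $a$ on a suitable finite set of coordinates. A \emph{hyperimaginary} is the class $a_E$ of a small real tuple $a$ under an equivalence relation $E$ type-definable without parameters. Imaginaries are hyperimaginaries.

We write $\acl$ for algebraic closure among the real elements and $\acl^{\eq}$ for algebraic closure in $\m^{\eq}$. An element is algebraic over $X$ exactly when its orbit under $\Aut(\m/X)$ is small, and it is then algebraic over a countable subset of $X$. For real $X$, the set $\acl(X)$ is metrically closed and has density character at most $|X|+\aleph_0$.

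For a set $X$ of hyperimaginaries, we write $e\in\dcl(X)$ if $\Aut(\m/X)$ fixes $e$, and we put
$$X^\circ:=\{x\in\m \mid x\text{ has a small orbit under }\Aut(\m/X)\}.$$
This set is small, algebraically closed and $\Aut(\m/X)$-invariant. If $X\subseteq\m^{\eq}$, then $X^\circ=\acl^{\eq}(X)\cap\m$.

\begin{df}
$T$ \textbf{weakly eliminates hyperimaginaries} if $e\in\dcl(e^\circ)$ for every hyperimaginary $e$.
\end{df}

If $e=a_E$, then $e^\circ\subseteq\acl(a)$. So for an imaginary $e$ the set $e^\circ$ is separable, and weak elimination provides a countable real tuple $c$ with $c\in\acl^{\eq}(e)$ and $e\in\dcl(c)$.

We recall the definitions of \cite{Adler} and \cite{EG}.

\begin{df}
Let $A,B,C\subseteq\m^{\eq}$.
\begin{enumerate}
\item $A\ind^M_CB$ means that $\acl^{\eq}(AC')\cap\acl^{\eq}(BC')=\acl^{\eq}(C')$ whenever $C\subseteq C'\subseteq\acl^{\eq}(BC)$.
\item $A\ind^{\thorn}_CB$ means that for every $D\supseteq B$ there is $A'\equiv_{BC}A$ with $A'\ind^M_CD$.
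\item $T$ is \textbf{rosy} if $\ind^{\thorn}$ has local character: for every $A$ there is a small cardinal $\kappa(A)$ such that every $B$ has a subset $C$ with $|C|<\kappa(A)$ and $A\ind^{\thorn}_CB$.
\item A rosy theory is \textbf{superrosy} if for every finite tuple $e$ from $\m^{\eq}$, every $B$ and every $\epsilon>0$, there are $e'$ of the same sort and a finite $B_0\subseteq B$ with $d(e,e')<\epsilon$ and $e'\ind^{\thorn}_{B_0}B$.
\end{enumerate}
\end{df}

Using only real elements, or only finitary imaginaries, gives the notions \emph{real rosy} and \emph{rosy with respect to finitary imaginaries}.

A \emph{countable independence relation} is a ternary relation $\ind$ satisfying Adler's axioms of invariance, monotonicity, base monotonicity, transitivity, normality, extension and local character, together with countable character: $A\ind_CB$ holds if $A_0\ind_CB$ for all countable $A_0\subseteq A$. Finite character is the same condition for finite $A_0$. The relation is \emph{strict} if $a\ind_Ca$ implies that $a$ is algebraic over $C$.

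\begin{fact}[{\cite[Section 3]{EG}, \cite[Section 2]{AGK}}]\label{F:axioms}
Let $\ind$ be a countable independence relation. Then $\ind$ is symmetric and has full existence: for all $A,B,C$ there is $A'\equiv_CA$ with $A'\ind_CB$. If $\ind$ is strict, then $A\ind_CB$ implies $A\ind^{\thorn}_CB$. If $\ind^{\thorn}$ has local character, then it is a strict countable independence relation. These statements hold both in $\m$ and in $\m^{\eq}$.
\end{fact}

We use transitivity in the following form: if $A\ind_CB$ and $A\ind_{CB}D$, then $A\ind_CBD$.

\section{Weak Elimination of Hyperimaginaries}

In this section we isolate the property that the Urysohn sphere and the Gurarij space have in common, and show that it yields weak codes.

\begin{df}
$T$ has \textbf{free metric amalgamation} if the following hold for every nonempty algebraically closed $C\subseteq\m$.
\begin{enumerate}
\item[(F1)] If $\sigma,\tau\in\Aut(\m)$ and $d(x,\sigma y)=d(x,\tau y)$ for all $x,y\in C$, then there is $\rho\in\Aut(\m/C)$ such that $\rho\sigma$ and $\tau$ agree on $C$.
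\item[(F2)] For all $A,B\subseteq\m$ there is $\rho\in\Aut(\m/C)$ such that $\rho(A)$ and $B$ are free over $C$.
\end{enumerate}
\end{df}

Until the end of the proof of Theorem \ref{T:wehi}, assume that $T$ has free metric amalgamation. Fix a hyperimaginary $e=a_E$ and a nonempty algebraically closed set $A$ containing $a$. Put $H:=\Aut(\m/e)$, so that $\Aut(\m/A)\subseteq H$.

Following \cite{Usp}, for $p,q:A\times A\to[0,\Delta]$ we define
$$(p\bullet q)(x,y):=\inf_{z\in A}\ p(x,z)\oplus q(z,y),\qquad p^*(x,y):=p(y,x).$$
The operation $\bullet$ is associative, and both operations preserve the pointwise order. For $\sigma\in\Aut(\m)$ and $x,y\in A$, let $p_\sigma(x,y):=d(x,\sigma y)$. The function belonging to the identity is $d$ itself. Finally, let
$$S:=\{p_\sigma\mid\sigma\in H\}.$$

\begin{lemma}\label{L:calculus}
Let $\sigma,\tau\in\Aut(\m)$.
\begin{enumerate}
\item $p_\sigma^*=p_{\sigma^{-1}}$, $\ d\bullet p_\sigma=p_\sigma\bullet d=p_\sigma$, and $p_\sigma\bullet p_\sigma^*\geq d$.
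\item There is $\rho\in\Aut(\m/A)$ with $p_{\sigma\rho\tau}=p_\sigma\bullet p_\tau$.
\item If $p_\tau\in S$, then $\tau\in H$.
\item $S$ is closed under $\bullet$ and $^*$, and is compact in the topology of pointwise convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the triangle inequality. For (2), use (F2) to choose $\rho$ so that $\rho\tau(A)$ and $\sigma^{-1}(A)$ are free over $A$. Then
$$d(x,\sigma\rho\tau y)=\inf_{z\in A}\ d(\sigma^{-1}x,z)\oplus d(z,\rho\tau y)=\inf_{z\in A}\ d(x,\sigma z)\oplus d(z,\tau y).$$
For (3), suppose $p_\tau=p_\sigma$ with $\sigma\in H$. By (F1), there is $\rho\in\Aut(\m/A)$ with $\tau^{-1}\rho\sigma\in\Aut(\m/A)$. Hence $\tau\in H$.

The closure properties in (4) follow from (1) and (2). Enumerate $A$ as a tuple $\bar a$ having $a$ as a subtuple. Consider the conditions on $(u,v)$ saying that $u$ and $v$ realize $\tp(\bar a)$ and that their subtuples corresponding to $a$ are $E$-equivalent. They define a compact set of types, and by homogeneity this set is $\{\tp(\bar a,\sigma\bar a)\mid\sigma\in H\}$. Its image under the continuous map recording the distances between the entries of $u$ and those of $v$ is $S$.
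\end{proof}

The next two lemmas adapt Uspenskij's analysis of idempotents; compare \cite[Proposition 6.4]{Usp}.

\begin{lemma}\label{L:largest}
The set $S^+:=\{p\in S\mid p\geq d\}$ has a largest element $r$. It satisfies $r\bullet r=r=r^*$. Moreover, the set $F:=\{z\in A\mid r(z,z)=0\}$ is contained in $e^\circ$.
\end{lemma}

\begin{proof}
$S^+$ is compact and contains $d$. If $p,q\in S^+$, then $p\bullet q\geq p\bullet d=p$ and $p\bullet q\geq d\bullet q=q$. So the closed sets $\{q\in S^+\mid q\geq p\}$, for $p\in S^+$, have the finite intersection property. A point $r$ of their intersection is the largest element of $S^+$. Since $r\bullet r\geq r$ and $r\bullet r\in S^+$, we have $r\bullet r=r$. Since $r^*\in S^+$, we have $r^*\leq r$, and so $r^*=r$.

Let $z\in F$ and $\sigma\in H$. Then $p_\sigma^*\bullet p_\sigma\in S^+$, whence
$$\inf_{w\in A}\ d(w,\sigma z)\oplus d(w,\sigma z)=(p_\sigma^*\bullet p_\sigma)(z,z)\leq r(z,z)=0.$$
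As $A$ is closed, $\sigma z\in A$. Thus the $H$-orbit of $z$ is small.
\end{proof}

\begin{lemma}\label{L:halving}
$d_F(x,y)\leq r(x,y)$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
We may assume $r(x,y)<\Delta$. Fix $\epsilon>0$ with $r(x,y)+\epsilon<\Delta$, and put $\epsilon_n:=2^{-n-1}\epsilon$. We construct $x_n,y_n\in A$, starting from $x_0=x$ and $y_0=y$, so that the numbers $t_n:=r(x_n,y_n)$ satisfy
\begin{gather}
t_{n+1}\leq\tfrac12(t_n+\epsilon_n),\label{E:half}\\
d(x_n,x_{n+1})+t_{n+1}+d(y_{n+1},y_n)\leq t_n+\epsilon_n.\label{E:sum}
\end{gather}
Suppose we have reached stage $n$. By \eqref{E:sum} at the earlier stages, $t_n+\epsilon_n<\Delta$. Since $r=r\bullet r$, there is $w\in A$ with $r(x_n,w)+r(w,y_n)<t_n+\epsilon_n$. Let $(x_{n+1},y_{n+1})$ be whichever of $(x_n,w)$ and $(w,y_n)$ gives the smaller value of $r$. Then \eqref{E:half} is clear, and \eqref{E:sum} holds because $d\leq r$.

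By \eqref{E:half}, $t_n\to0$. Summing \eqref{E:sum} gives
$$\sum_n d(x_n,x_{n+1})+\sum_n d(y_n,y_{n+1})\leq t_0+\epsilon.$$
So both sequences converge in the complete space $A$. Since $d(x_n,y_n)\leq t_n$, they have the same limit $z$, and $d(x,z)+d(z,y)\leq r(x,y)+\epsilon$. The function $r$ has the form $p_\sigma$, so it is continuous, and $r(z,z)=\lim t_n=0$. Thus $z\in F$. Now let $\epsilon\to0$.
\end{proof}

\begin{thm}\label{T:wehi}
A theory with free metric amalgamation weakly eliminates hyperimaginaries.
\end{thm}

\begin{proof}
As $F\subseteq e^\circ$, it suffices to show that every $\tau\in\Aut(\m/F)$ lies in $H$. Put $p:=p_\tau$. For $x,y\in A$ and $z\in F$,
$$p(x,y)\leq d(x,z)\oplus d(z,\tau y)=d(x,z)\oplus d(z,y).$$
By Lemma \ref{L:halving}, $p\leq r$, and hence also $p^*\leq r^*=r$. Therefore
$$r=d\bullet r\leq p\bullet p^*\bullet r\leq p\bullet r\bullet r=p\bullet r\leq r\bullet r=r,$$
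so that $p\bullet r=r$. Write $r=p_\sigma$ with $\sigma\in H$. By Lemma \ref{L:calculus}(2), there is $\rho\in\Aut(\m/A)$ with $p_{\tau\rho\sigma}=p\bullet r=r\in S$. By Lemma \ref{L:calculus}(3), $\tau\rho\sigma\in H$. Since $\rho,\sigma\in H$, we get $\tau\in H$.
\end{proof}

\begin{cor}\label{C:intersection}
Suppose that $T$ has free metric amalgamation. A predicate which is definable over each of the real sets $A$ and $B$ is definable over $\acl(A)\cap\acl(B)$.
\end{cor}

\begin{proof}
Its canonical parameter $e$ satisfies $e^\circ\subseteq\acl(A)\cap\acl(B)$.
\end{proof}

We now pass from real elements to imaginaries. The following is a version of the transfer arguments in \cite[Section 4]{EG} and \cite{Conant2}, arranged so that it also computes thorn-independence.

\begin{prop}\label{P:transfer}
Suppose that $T$ weakly eliminates hyperimaginaries, and that the following hold for $\ind^M$ computed among the real elements.
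\begin{enumerate}
\item[(a)] If $C\subseteq A$ and $C\subseteq B\subseteq D$ are all algebraically closed and $A\ind^M_CB$, then $\rho(A)\ind^M_CD$ for some $\rho\in\Aut(\m/B)$.
\item[(b)] If $A$ and $B$ are algebraically closed, then $A\ind^M_CB$ for some $C\subseteq B$ with $|C|\leq\dens(A)+\aleph_0$.
\end{enumerate}
Then $T$ is rosy, with $\kappa(A)=(|A|+\aleph_0)^+$. Moreover, for $A,B,C\subseteq\m^{\eq}$,
$$A\ind^{\thorn}_CB\iff(AC)^\circ\ind^M_{C^\circ}(BC)^\circ\ \text{ among the real elements.}$$
\end{prop}

\begin{proof}
For $X\subseteq\m^{\eq}$ we have $X\subseteq\dcl(\bigcup_{e\in X}e^\circ)$. It follows that
$$X^\circ=\acl\Big(\bigcup_{e\in X}e^\circ\Big),\qquad X\subseteq\dcl(X^\circ),\qquad\acl^{\eq}(X)=\acl^{\eq}(X^\circ).$$
So $X\mapsto X^\circ$ is an isomorphism from the lattice of algebraically closed subsets of $\m^{\eq}$ onto that of $\m$, and it commutes with automorphisms. The relation $\ind^M$ is defined in terms of these lattices. Hence the right-hand side of the asserted equivalence says exactly that $A\ind^M_CB$ in $\m^{\eq}$.

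Clearly $\ind^{\thorn}$ implies $\ind^M$. Conversely, suppose that $A\ind^M_CB$ and $D\supseteq B$. By (a), there is $\rho$ fixing $(BC)^\circ$ pointwise with $\rho((AC)^\circ)\ind^M_{C^\circ}(DC)^\circ$. Then $\rho$ fixes $BC$ pointwise, and $\rho(A)\ind^M_CD$. This proves the equivalence.

For local character, let $A,B\subseteq\m^{\eq}$. Since $\dens(A^\circ)\leq|A|+\aleph_0$, (b) gives $C_0\subseteq B^\circ$ of size at most $|A|+\aleph_0$ with $A^\circ\ind^M_{C_0}B^\circ$. Choose $C\subseteq B$ of size at most $|A|+\aleph_0$ with $C_0\subseteq C^\circ$. By base monotonicity of $\ind^M$, we have $A^\circ\ind^M_{C^\circ}B^\circ$. As $(AC)^\circ=\acl(A^\circ C^\circ)$, this gives $A\ind^{\thorn}_CB$.
\end{proof}

\section{The Urysohn Sphere}

The Urysohn sphere $\U$ is the complete separable ultrahomogeneous metric space of diameter $1$ into which all separable metric spaces of diameter at most $1$ embed. Let $T_\U$ be its theory and $\UU$ a monster model. We need the following results of Henson; see \cite{Usvy} and \cite[Section 5]{EG}.

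\begin{fact}\label{F:urysohn}
$T_\U$ is the model completion of the theory of metric spaces of diameter at most $1$, and it eliminates quantifiers. Thus isometries between small subsets of $\UU$ extend to automorphisms, and any small metric space of diameter at most $1$ extending $Y\subseteq\UU$ embeds in $\UU$ over $Y$. The algebraic closure of $A\subseteq\UU$ is its metric closure $\overline A$.
\end{fact}

\begin{thm}\label{T:urysohnwehi}
$T_\U$ weakly eliminates hyperimaginaries.
\end{thm}

\begin{proof}
We check free metric amalgamation. Under the hypothesis of (F1), the map fixing $C$ and sending $\sigma y$ to $\tau y$, for $y\in C$, is a well-defined isometry. It extends to the required $\rho$. For (F2), adjoin to $B\cup C$ a copy of $A$ in which the copy of $a$ has distance $d_C(a,y)$ from $y\in B\cup C$. This is the usual free amalgam, a pseudometric space of diameter at most $1$, and Fact \ref{F:urysohn} supplies $\rho$.
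\end{proof}

This proof of (F2) works for every small $C$, closed or not. Note also that Corollary \ref{C:intersection} now applies to arbitrary closed subsets of $\UU$; for finite sets it was derived in \cite{EG} from Melleray's theorem.

\begin{cor}\label{C:classification}
Up to interdefinability, the hyperimaginaries of $\UU$ correspond bijectively to the pairs $(F,K)$, where $F\subseteq\UU$ is small and closed and $K$ is a group of isometries of $F$, compact in the topology of pointwise convergence. The correspondence is given by
$$F=e^\circ,\qquad\Aut(\UU/e)=\{\sigma\in\Aut(\UU)\mid\sigma{\restriction}F\in K\}.$$
\end{cor}

\begin{proof}
For any $F$, the map $k\mapsto(d(x,ky))_{x,y\in F}$ is a homeomorphism from the isometry group of $F$ onto its image. Given $e$, put $F:=e^\circ$ and $K:=\{\sigma{\restriction}F\mid\sigma\in\Aut(\UU/e)\}$. The image of $K$ consists of the restrictions to $F\times F$ of the members of $S$, so $K$ is compact by Lemma \ref{L:calculus}(4). The description of $\Aut(\UU/e)$ follows from $e\in\dcl(F)$.

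Conversely, let $(F,K)$ be given. Call two tuples $u,v$ indexed by $F$ equivalent if they are equal, or if both are isometric copies of $F$ and there is $k\in K$ with $v_y=u_{ky}$ for all $y$. For isometric copies, the last condition says that $d(u_x,v_y)=d(x,ky)$ for all $x,y$. Since $K$ is compact, this equivalence relation is type-definable. The class $e$ of the tuple $(x)_{x\in F}$ has the required stabilizer, and $F\subseteq e^\circ\subseteq\acl(F)=F$.
\end{proof}

\begin{rmk}
Finitary imaginaries do not account for all imaginaries. Let $F\subseteq\UU$ be a round circle, and let $e$ be the canonical parameter of the definable predicate $d(x,F)$. Then $e^\circ=F$, and $K$ is the full isometry group of the circle. If $e'\in\dcl(e)$ is a finitary imaginary, then $(e')^\circ$ is a finite rotation-invariant subset of $F$. So it is empty, and $e'\in\dcl(\emptyset)$.
\end{rmk}

\begin{thm}\label{T:main}
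$T_\U$ is rosy and superrosy. For all $A,B,C\subseteq\UU^{\eq}$,
$$A\ind^{\thorn}_CB\iff A^\circ\cap B^\circ\subseteq C^\circ\iff\acl^{\eq}(A)\cap\acl^{\eq}(B)\subseteq\acl^{\eq}(C).$$
\end{thm}

\begin{proof}
As observed in \cite{EG}, for real sets $A\ind^M_CB$ holds if and only if $\overline A\cap\overline B\subseteq\overline C$. We verify the hypotheses of Proposition \ref{P:transfer}. For (b), let $C$ be a dense subset of $A\cap B$ of least cardinality. For (a), choose $\rho\in\Aut(\UU/B)$ with $\rho(A)$ and $D$ free over $B$. Any $x\in\rho(A)\cap D$ has $d_B(x,x)=0$, and so lies in $\rho(A)\cap B=A\cap B=C$. Thus $T_\U$ is rosy. The first equivalence follows because $(AC)^\circ=A^\circ\cup C^\circ$ and $(BC)^\circ=B^\circ\cup C^\circ$. The second follows from the lattice isomorphism in the proof of Proposition \ref{P:transfer}.

Now let $e$ be a finite tuple from $\UU^{\eq}$, let $B\subseteq\UU^{\eq}$, and let $\epsilon>0$. Write $e=\pi(a)$ with $a$ a countable real tuple. The set $Y:=\bigcup_{b\in B}b^\circ$ is dense in $B^\circ$. We can therefore choose a tuple $a'$ with finitely many distinct entries, each lying either in $Y$ or outside $B^\circ$, such that $e':=\pi(a')$ is within $\epsilon$ of $e$. Choose a finite $B_0\subseteq B$ such that $B_0^\circ$ contains the entries of $a'$ that lie in $Y$. As $(e')^\circ$ consists of entries of $a'$, we have $(e')^\circ\cap B^\circ\subseteq B_0^\circ$. Hence $e'\ind^{\thorn}_{B_0}B$.
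\end{proof}

We can also compute $U^{\thorn}$, the foundation rank of thorn-forking, for every imaginary.

\begin{cor}
For $e\in\UU^{\eq}$ and $C\subseteq\UU^{\eq}$, the rank $U^{\thorn}(e/C)$ is $|e^\circ\setminus C^\circ|$ if this number is finite, and is $\infty$ otherwise.
\end{cor}

\begin{proof}
For $D\supseteq C$, the type $\tp(e/D)$ thorn-forks over $C$ exactly when $e^\circ\setminus D^\circ$ is a proper subset of $e^\circ\setminus C^\circ$. Taking $D=Cx$ with $x\in e^\circ\setminus C^\circ$ removes just the point $x$. This gives the finite case by induction, and an infinite forking chain in the remaining case.
\end{proof}

\section{The Gurarij Space}

Our second example has a nontrivial algebraic closure operator. By \cite{BH}, the theory of real Banach spaces has a model completion $T_G$, which eliminates quantifiers and whose separable model is the Gurarij space. Let $\GG$ be a monster model. Linear isometries between small subspaces of $\GG$ extend to automorphisms, and any small Banach space extending a subspace $Y$ of $\GG$ embeds in $\GG$ over $Y$.

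\begin{lemma}
The algebraic closure of a subset of $\GG$ is its closed linear span, and $T_G$ has free metric amalgamation.
\end{lemma}

\begin{proof}
Let $C$ be a closed subspace. For (F2), we may assume that $A$ and $B$ are closed subspaces containing $C$. Both embed isometrically in the quotient of $A\oplus_1B$ by $\{(c,-c)\mid c\in C\}$, where the distance from $a$ to $b$ is $d_C(a,b)$. Embedding this quotient in $\GG$ over $B$ gives $\rho$.

If $x\notin C$, repeated use of this construction gives arbitrarily many conjugates of $x$ over $C$ at mutual distance $2d(x,C)$. So $C$ is algebraically closed, which proves the first assertion. Finally, under the hypothesis of (F1), the map $x+\sigma y\mapsto x+\tau y$, for $x,y\in C$, is a well-defined linear isometry. It extends to the required $\rho$.
\end{proof}

The next lemma is essentially Mackey's description of modular pairs of closed subspaces \cite{Mackey}.

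\begin{lemma}\label{L:mackey}
Let $A,B,C$ be closed subspaces of $\GG$ with $C\subseteq A\cap B$. The following are equivalent:
\begin{enumerate}
\item $A\ind^M_CB$ among the real elements;
\item there is $N$ such that $d(b,C)\leq N\,d(b,A)$ for all $b\in B$;
\item there is $N$ such that $d(a,C)\leq N\,d(a,B)$ for all $a\in A$;
\item $A\cap B=C$ and $A+B$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J:B/C\to\GG/A$ be the natural map. Condition (2) says that $J$ is bounded below, and (4) says that $J$ is injective with closed range. These are equivalent by the open mapping theorem. By symmetry, (3) and (4) are equivalent too. Condition (1) says that $\overline{A+C'}\cap B=C'$ for every closed subspace $C'$ between $C$ and $B$.

$(2)\Rightarrow(1)$: Suppose that $a_n+c_n\to b\in B$, with $a_n\in A$ and $c_n\in C'$. Then $d(b-c_n,A)\to0$, so $d(b-c_n,C)\to0$, and $b\in C'$.

$(1)\Rightarrow(2)$: Let $f\in B^*$ be nonzero and vanish on $C$. Put $C':=\ker f$, and choose $b\in B$ with $f(b)=1$. By (1), $b\notin\overline{A+C'}$. The Hahn--Banach theorem gives $g\in\GG^*$ vanishing on $A+C'$ with $g(b)=1$, and this $g$ extends $f$. Thus the adjoint of $J$ is surjective, and so $J$ is bounded below.
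\end{proof}

\begin{thm}
$T_G$ weakly eliminates hyperimaginaries and is rosy and superrosy. For $A,B,C\subseteq\GG^{\eq}$, we have $A\ind^{\thorn}_CB$ if and only if $(AC)^\circ\cap(BC)^\circ=C^\circ$ and $(AC)^\circ+(BC)^\circ$ is closed.
\end{thm}

\begin{proof}
Weak elimination follows from Theorem \ref{T:wehi}. We check the hypotheses of Proposition \ref{P:transfer} using Lemma \ref{L:mackey}(3). For (a), take $\rho\in\Aut(\GG/B)$ with $\rho(A)$ and $D$ free over $B$. Then $d(\rho a,D)=d(a,B)$ and $d(\rho a,C)=d(a,C)$ for $a\in A$, so (3) is preserved. For (b), choose a closed subspace $C\subseteq B$ with $\dens(C)\leq\dens(A)+\aleph_0$ such that $d(x,C)=d(x,B)$ for all $x$ in a dense subset of $A$. The equality then holds on all of $\overline{A+C}$. So (3) holds for $\overline{A+C}$ and $B$ with $N=1$, and a dense subset of $C$ of least cardinality is as required. This proves rosiness and the description of $\ind^{\thorn}$.

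Let $e=\pi(a)$, $B$ and $\epsilon$ be as in the definition of superrosiness. After a small change in $e$, we may assume that all but finitely many entries of $a$ are $0$. Let $V$ be their span, and write $V=(V\cap B^\circ)\oplus W$. The linear span $Y$ of $\bigcup_{b\in B}b^\circ$ is dense in $B^\circ$. So, for any $\eta>0$, there is a linear map $L:V\to\GG$ which is the identity on $W$, maps $V\cap B^\circ$ into $Y$, and satisfies $\|Lx-x\|\leq\eta\|x\|$ on $V$. The tuple $a':=(1+\eta)^{-1}L(a)$ lies in the same sorts as $a$. For small $\eta$, $e':=\pi(a')$ is within $\epsilon$ of $e$.

Choose a finite $B_0\subseteq B$ with $L(V\cap B^\circ)\subseteq B_0^\circ$. Then $(e'B_0)^\circ$ lies between $B_0^\circ$ and the closed subspace $W+B_0^\circ$, so it equals $W'+B_0^\circ$ for a subspace $W'$ of $W$. Its intersection with $B^\circ$ is $B_0^\circ$. Its sum with $B^\circ$ is closed, because $W'$ is finite-dimensional. Hence $e'\ind^{\thorn}_{B_0}B$.
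\end{proof}

\section{Other Notions of Independence}

We return to the Urysohn sphere and work with real sets. Thorn-independence is the weakest strict countable independence relation on $\UU$, and we now find the strongest.

\begin{df}
For $n\geq1$, an \textbf{$n$-chain} for $(A,B)$ is a sequence
$$a_0,\ b_1,\ a_1,\ \dots,\ b_n,\ a_n$$
with $a_i\in A$ and $b_i\in B$. Its \textbf{length} is the sum of the distances between consecutive terms. We write $A\ind^c_CB$ if there is $n$ such that every $n$-chain for $(A,B)$ has length at least $d_C(a_0,a_n)$.
\end{df}

We will often use the inequalities
\begin{equation}\label{E:lip}
d(x,y)\leq d_C(x,y)\leq d(x,x')+d_C(x',y')+d(y',y).
\end{equation}
They show that if $n$ witnesses $A\ind^c_CB$, then so does any larger number. Note also that a chain with a term in $\overline C$ always has length at least $d_C(a_0,a_n)$.

\begin{prop}
$\ind^c$ is a strict countable independence relation.
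\end{prop}

\begin{proof}
Invariance and monotonicity are clear, and normality follows from the preceding observation. An $(n+1)$-chain for $(B,A)$ is an $n$-chain for $(A,B)$ with one term added at each end, so \eqref{E:lip} gives symmetry. Countable character holds because a failure of $\ind^c$ is witnessed by one finite chain for each $n$. If $a\ind^c_Ca$, then the constant chain shows that $d_C(a,a)=0$, so $a\in\overline C$.

Let $C\subseteq B\subseteq D$. Base monotonicity holds because $d_B\leq d_C$. For transitivity, suppose that $n$ witnesses $A\ind^c_CB$ and $m$ witnesses $A\ind^c_BD$. Take an $nm$-chain for $(A,D)$ of length $\ell$; we may assume $\ell<1$. Cut it into $n$ consecutive $m$-chains. By the choice of $m$, each piece can be replaced by a $1$-chain for $(A,B)$ with the same endpoints, at the cost of an arbitrarily small increase in length. By the choice of $n$, it follows that $\ell\geq d_C(a_0,a_{nm})$. So $A\ind^c_CD$.

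For extension, suppose that $A\ind^c_CB$ and $D\supseteq B$. Take $A'\equiv_{BC}A$ with $A'$ and $DC$ free over $BC$. For $a,a'\in A'$ and $x\in DC$, we have
$$d(a,x)+d(x,a')=d_{BC}(a,x)+d(x,a')\geq d_{BC}(a,a').$$
Thus $A'\ind^c_{BC}DC$. Since $A'\ind^c_CBC$, transitivity gives $A'\ind^c_CD$.

Finally, given $A$ and $B$, choose $C\subseteq B$ with $|C|\leq|A|+\aleph_0$ such that $d_C=d_B$ on $A\times A$. Then $n=1$ witnesses $A\ind^c_CB$.
\end{proof}

The first paragraph of the next proof is the standard argument that nondividing implies independence in any independence relation; compare \cite{Adler}. For the characterization of dividing in $\UU$, see Conant and Terry \cite{CT}.

\begin{lemma}\label{L:forced}
Let $\ind$ be a countable independence relation on $\UU$.
\begin{enumerate}
\item If $A$ and $B$ are free over $C$, then $A\ind_CB$.
\item If $A'\equiv_{BC}A$ and $A\ind_CA'$, then $A\ind_CB$.
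\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $A\ind_DB$ holds whenever $D$ has the following property: for every small family $(B_i)$ of realizations of $\tp(B/D)$, there is $A^*$ with $A^*B_i\equiv_DAB$ for all $i$. Let $\kappa\geq\kappa(A)$ be a small infinite regular cardinal. By full existence, choose $B_i\equiv_DB$, for $i<\kappa$, with $B_i\ind_DB_{<i}$, and let $A^*$ be as above. By local character, base monotonicity and monotonicity, $A^*\ind_{DB_{<i}}B_i$ for some $i<\kappa$. Symmetry and transitivity give $A^*\ind_DB_i$, and invariance gives $A\ind_DB$.

For (1), the set $D=C$ has this property: take $A^*\equiv_CA$ free from $\bigcup_iB_i$ over $C$.

For (2), we show that $D=CA'$ has the property. Let $B_i\equiv_DB$. Adjoin a formal copy $A^*$ of $A$ to the disjoint union of $D$ and the $B_i$, assigning distances so that each $A^*DB_i$ is a copy of $ADB$. The triangle inequality only needs checking for a triangle with vertices $a^*\in A^*$, $x\in B_i$ and $y\in B_j$, where $i\neq j$. Let $a\in A$ and $a'\in A'$ correspond to $a^*$, and let $b\in B$ correspond to $x$. Then
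$$d(a^*,x)=d(a,b)=d(a',b)=d(a',x),$$
and likewise $d(a^*,y)=d(a',y)$. So our triangle has the same side lengths as the triangle $a',x,y$ in $\UU$. We have therefore defined a pseudometric, and $A^*$ can be realized in $\UU$ by Fact \ref{F:urysohn}. It follows that $A\ind_{CA'}B$. Together with $A\ind_CA'$, this gives $A\ind_CB$.
\end{proof}

\begin{thm}\label{T:strongest}
If $\ind$ is any countable independence relation on $\UU$, then $A\ind^c_CB$ implies $A\ind_CB$. Thus every strict countable independence relation lies between $\ind^c$ and $\ind^{\thorn}$.
\end{thm}

\begin{proof}
Suppose that $n$ witnesses $A\ind^c_CB$. Put $A_0:=B$, and recursively choose $A_{k+1}\equiv_{CA_k}A$ so that $A$ and $A_{k+1}$ are free over $CA_k$. By Lemma \ref{L:forced}(2), $A\ind_CA_{k+1}$ implies $A\ind_CA_k$. By Lemma \ref{L:forced}(1), it is therefore enough to find $k$ such that $A$ and $A_k$ are free over $C$.

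For $k\geq1$ and $a,a'\in A$, let $q_k(a,a')$ be the distance from $a$ to the copy of $a'$ in $A_k$. By construction, $q_k(a,a')=d_{CA_{k-1}}(a,a')$. In particular, $d\leq q_k\leq d_C$ on $A\times A$.

\smallskip
\noindent\textbf{Claim:} If $q_k(a,a')<t\leq d_C(a,a')$, then there is a $2^{k-1}$-chain for $(A,B)$ from $a$ to $a'$ of length less than $t$.

\smallskip
\noindent\textbf{Proof of Claim:} For $k=1$ this is immediate from $q_1=d_{CB}$. Suppose that $q_{k+1}(a,a')<t\leq d_C(a,a')$. The infimum defining $d_{CA_k}(a,a')$ cannot be brought below $t$ by points of $C$. So there is $z\in A$ with
$$q_k(a,z)+q_k(a',z)<t.$$
If $q_k(a,z)=d_C(a,z)$, this sum would be at least $d_C(a,z)+d(z,a')\geq d_C(a,a')$, which is impossible. Hence $q_k(a,z)<d_C(a,z)$, and similarly $q_k(a',z)<d_C(a',z)$. By induction, there are $2^{k-1}$-chains from $a$ to $z$ and from $a'$ to $z$ whose total length is less than $t$. Reversing the second and joining it to the first proves the claim.

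\smallskip
If $2^{k-1}\geq n$, the claim forces $q_k=d_C$ on $A\times A$. Since $A_k\equiv_CA$, this says that $A$ and $A_k$ are free over $C$. The last sentence of the theorem follows from Fact \ref{F:axioms}.
\end{proof}

The two extremes are different. Let $A=\{a_j\mid j\geq1\}$ and $B=\{b_j\mid j\geq1\}$, where $d(a_j,b_j)=1/j$ and all other distances between distinct points are $1$. These are disjoint closed sets, so $A\ind^{\thorn}_\emptyset B$. For each $n$, however, the $n$-chain alternating between $a_j$ and $b_j$ has length less than $1$ once $j>2n$. So $A\ind^c_\emptyset B$ fails.

\begin{cor}\label{C:nofinite}
Every strict countable independence relation on $\UU$ agrees with $\ind^{\thorn}$ on triples $(A,B,C)$ with $A$ and $B$ finite. No strict countable independence relation on $\UU$ or on $\UU^{\eq}$ has finite character.
\end{cor}

\begin{proof}
Suppose that $A$ and $B$ are finite and $A\ind^{\thorn}_CB$. There is $\delta>0$ bounding below the distances between $A\setminus\overline C$ and $B\setminus\overline C$. Every $n$-chain either meets $\overline C$ or has length at least $2n\delta$, so $A\ind^c_CB$. The first assertion now follows from Theorem \ref{T:strongest}.

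For the second, it suffices to treat $\UU$, by restriction. Let $\ind$ be strict with finite character. Take points $a_j\neq b$ converging to $b$, and put $A:=\{a_j\mid j<\omega\}$. By the first assertion, $A_0\ind_\emptyset b$ for every finite $A_0\subseteq A$. Hence $A\ind_\emptyset b$, and so $A\ind^{\thorn}_\emptyset b$. This contradicts $b\in\overline A$.
\end{proof}

\section{Keisler Randomizations}

Let $T^R$ denote the randomization of a classical theory $T$; we use the notation of \cite{BK}. It is asked in \cite[Section 7]{EG} whether $T$ is rosy exactly when $T^R$ is rosy with respect to finitary imaginaries, and in \cite{AGK} whether $T$ is rosy exactly when $T^R$ is rosy. Andrews, Goldbring and Keisler \cite{AGK} proved that $T^R$ is real rosy whenever $T$ is o-minimal. In contrast with Sections 4 and 5, imaginaries can destroy rosiness here.

\begin{thm}
Let $T$ be the theory of nontrivial divisible ordered abelian groups, which is o-minimal and hence rosy. Then $T^R$ is not rosy, and is not rosy with respect to finitary imaginaries.
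\end{thm}

\begin{proof}
Consider the formulae
$$\varphi_n(X,Y,Z):=\frac1n\sum_{k=1}^n\mathbb P\llbracket Z>0\wedge n(X-Y)>kZ\rrbracket.$$
For elements $x,y$ and $z>0$ of a model of $T$, let $s(x,y,z)$ be the standard part of the ratio of $x-y$ to $z$, truncated to $[0,1]$. For $z\leq0$, put $s(x,y,z):=0$. Then $\varphi_n$ is within $1/n$ of the expectation of $s$. So the $\varphi_n$ converge uniformly to a definable predicate $\varphi$, namely this expectation.

Let $\kappa$ be any small uncountable regular cardinal. Order $\kappa\times2$ lexicographically, and let $\Gamma$ be the group $\mathbb Q^{\kappa\times2}$, ordered by the sign of the first nonzero coordinate. This is a model of $T$. Let $b_i$ be the unit vector at $(i,1)$. Let $a$ have value $1$ at each $(i,0)$ and $0$ at each $(i,1)$. Let $a_i$ agree with $a$ up to and including $(i,0)$ and vanish afterwards. Then $a-a_i$ is infinitesimal relative to $b_i$.

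Embed a randomization of $\Gamma$ in the monster model of $T^R$, and write $\bo g$ for the constant random element with value $g$. Let $e_i$ be the canonical parameter of $\varphi(X,\bo a,\bo{b_i})$. It is a finitary imaginary, and it is also the canonical parameter of $\varphi(X,\bo{a_i},\bo{b_i})$. Put
$$B:=\{\bo{b_i},e_i\mid i<\kappa\}.$$

Let $C\subseteq B$ with $|C|<\kappa$. Choose $i$ above all indices occurring in $C$, and put $C':=C\cup\{\bo{b_i}\}$. Then $e_i$ belongs both to $B$ and to $\dcl(\bo aC')$. We show that $e_i$ is not algebraic over $C'$. For $t\in\mathbb Z$, the map
$$x\mapsto x+t\,x(i,0)\,b_i$$
is an automorphism of $\Gamma$. It fixes every $b_j$, fixes $a_j$ for $j<i$, and sends $a$ to $g_t:=a+tb_i$. By quantifier elimination for $T^R$ \cite{BK}, it induces an elementary map on the constant random elements. So the canonical parameter of each $\varphi(X,\bo{g_t},\bo{b_i})$ is conjugate to $e_i$ over $C'$. If $t<t'$, the predicates for $t$ and $t'$ take the values $1$ and $0$ at $X=\bo{g_{t'}}$. These conjugates are thus at mutual distance $1$, and $e_i$ is not algebraic over $C'$.

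Hence $\bo a\ind^M_CB$ fails, and so does $\bo a\ind^{\thorn}_CB$. This holds whether we work with all imaginaries or only with the finitary ones. As $\kappa$ was arbitrary, local character fails in both cases.
\end{proof}

\begin{rmk}
The same proof, with $s$ in place of $\varphi$, shows that $T$ itself is not rosy with respect to finitary imaginaries when it is viewed as a continuous theory. The comparison of classical and continuous rosiness in \cite[Corollary 3.5]{EG} should therefore be read as concerning canonical parameters of formulae, rather than of arbitrary definable predicates. We have not used that comparison.
\end{rmk}

\end{document}
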